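\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{exmp}[tm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[]{Closed Geodesics in Negative Curvature: Euler Cycles and Optimal Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed geodesic is $\eps$-dense if its tangent vectors come within $\eps$ of every unit tangent vector. We show that the shortest one has length of order $\eps^{-(2n-2)}$ on every closed negatively curved $n$-manifold, and length asymptotic to $4\pi^2(g-1)\eps^{-2}$ on every closed hyperbolic surface of genus $g$.
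\end{abstract}

\maketitle

\section{Introduction}
Closed geodesics on a closed manifold $M$ of negative curvature are the periodic orbits of the geodesic flow on the unit tangent bundle $T^1M$, and their union is dense. How efficiently a single one of them can fill the space is a question that arises in hyperbolic geometry \cite{BPS,Doan}. It also appears in inverse problems, where an almost dense closed orbit serves as a sampling set for the X-ray transform \cite{GL}.

We equip $T^1M$ with the Sasaki metric and call an oriented closed geodesic \emph{$\eps$-dense} if every point of $T^1M$ lies within $\eps$ of one of its tangent vectors. Let $L_M(\eps)$ be the least length of such a geodesic. In dimension $n$, a comparison of volumes gives
\begin{equation}\label{eq:trivial}
L_M(\eps)\geq c\,\eps^{-(2n-2)}\,.
\end{equation}
Upper bounds are due to Basmajian, Parlier, and Souto. For a closed hyperbolic surface $X$ they prove \cite[Thm.~3.1]{BPS}
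\begin{equation}\label{eq:BPS}
L_X(\eps)\leq C_X\,\eps^{-2}\log(1/\eps)\,,
\end{equation}
along with a bound of order $\eps^{-1}\log(1/\eps)$ for density in $X$ itself. Doan \cite{Doan} treats surfaces with cusps. The true order of $L_X(\eps)$ was left open, and we know of no later improvement of \eqref{eq:BPS}.

The logarithm has a simple origin. The natural construction covers $T^1X$ by about $\eps^{-2}$ geodesic arcs and joins them one after the other, and steering from one prescribed arc to the next takes time $\log(1/\eps)$. On the sphere, Ehler, Gr\"ochenig, and Karner \cite{EGK} connect a sampling set at no loss in the order of the length. They take an area-regular partition, double the edges of its adjacency graph, and follow an Euler cycle. The resulting geodesic cycle satisfies Marcinkiewicz-Zygmund inequalities; see \cite{Ehler} for the subsequent existence of optimal design curves. We carry their idea over to the geodesic flow in three steps.

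(i) In $T^1M$ the edges of the graph are orbit segments. They are directed, so that doubling does not produce an Euler cycle. The invariance of the volume takes its place. The Euler cycle then yields a geodesic cycle with very small corners, and a closed geodesic runs next to it. This removes the logarithm.

\begin{tm}\label{tm:order}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$ with negative sectional curvature. There are constants $0<c_M\leq C_M$ such that
\[
c_M\,\eps^{-(2n-2)}\leq L_M(\eps)\leq C_M\,\eps^{-(2n-2)}\,,\qquad 0<\eps\leq 1\,.
\]
\end{tm}

(ii) To find the constant on a hyperbolic surface, we look at a cross-section of an $\eps$-dense geodesic. After rescaling, it is a planar set that stays a covering by unit discs while the flow stretches one axis and shrinks the other. We show that the least density of such a set is $1/2$, attained by the golden lattice. For a single covering the least density would be $2/\sqrt{27}$ \cite{Kershner}.

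(iii) Finally, we use the Euler cycle to assemble pieces of the golden lattice into one closed geodesic at negligible cost. This gives our main result.

\begin{tm}\label{tm:sharp}
Every closed orientable hyperbolic surface $X$ of genus $g$ satisfies
\[
\lim_{\eps\to0}\eps^2L_X(\eps)=\pi\area(X)=4\pi^2(g-1)\,.
\]
\end{tm}

Note that the limit does not depend on the hyperbolic structure. Both theorems concern density in the unit tangent bundle. We do not decide whether the logarithm is needed for density in the surface.

Several ingredients have ancestors. The symbolic counterpart of Theorem~\ref{tm:order} is the existence of de Bruijn sequences \cite{dB}. Approximating a volume-preserving map by a cyclic permutation of cells goes back to Lax \cite{Lax} and Alpern \cite{Alpern}, and our balancing of neighboring cells is in the spirit of Laczkovich \cite{Lacz}. Delaunay triangulations are followed along a hyperbolic one-parameter group in \cite{Gue}, with squares in place of discs. With rectangles in place of ellipses, the planar problem in (ii) is the dispersion problem, for which the golden lattice is used in \cite{KW} and lower bounds are given in \cite{BC}.

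\subsection*{Outline}
In Section~\ref{sec:euler}, we build closed geodesics from Euler cycles and prove Theorem~\ref{tm:order}. Section~\ref{sec:plane} solves the planar covering problem. In Section~\ref{sec:sharp}, we combine the two and prove Theorem~\ref{tm:sharp}.

\section{From Euler Cycles to Closed Geodesics}\label{sec:euler}
Let $Y=T^1M$ and $k=2n-2=\dim Y-1$. The geodesic flow $\varphi_t$ preserves the Riemannian volume $\mu$ of $Y$, which we do not normalize. We identify geodesics with orbits. The letter $C$ denotes constants that depend only on $M$, and $C_T$ may also depend on $T$. We use repeatedly that the $r$-neighborhood of an orbit arc of length $\ell\geq1$ has volume between $r^k/C$ and $C\ell r^k$. In particular, \eqref{eq:trivial} holds.

\subsection{Chains and shadowing}
\begin{df}
A map $c:[0,\ell]\to Y$ that consists of finitely many orbit segments is a \emph{$\delta$-chain} of length $\ell=\ell(c)$ if
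\[
\dist\big(c(t+s),\varphi_sc(t)\big)\leq\delta\,,\qquad 0\leq s\leq 1\,,
\]
whenever both sides are defined. It is \emph{closed} if $\ell\geq1$ and the same holds on $\R/\ell\Z$.
\end{df}

We recall the shadowing theorem for Anosov flows, see \cite{Bowen}, \cite[Ch.~5]{FH}, and \cite[Sec.~1.5]{Pil}.

\begin{tm}\label{tm:shadow}
There is $\delta_0>0$ such that, for every closed $\delta$-chain $c$ with $\delta\leq\delta_0$, there are a closed geodesic $\gamma$ of length at most $(1+C\delta)\ell(c)$ and a homeomorphism $\alpha$ of the parameter circles with $\dist(c(t),\gamma(\alpha(t)))\leq C\delta$ for all $t$.
\end{tm}

\subsection{Partitions}
Our patches are thin tubes along the flow, all of comparable volume. It is convenient to let them overlap.

\begin{lemma}\label{lem:partition}
For small $r>0$, there are points $z_1,\ldots,z_m\in Y$ with $m\leq Cr^{-k}$ and functions $\chi_i\geq0$ with $\sum_i\chi_i=1$ such that the following holds.
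\begin{itemize}
\item[(i)] The support $U_i$ of $\chi_i$ lies within $Cr$ of the arc $\varphi_{[-1,1]}z_i$.
\item[(ii)] $\chi_i$ is $C/r$-Lipschitz and $\int\chi_i\,d\mu\geq r^k/C$.
\item[(iii)] Call $i$ and $j$ neighbors if $\dist(U_i,U_j)\leq r$. Every $i$ has at most $C$ neighbors, and $\varphi_{\pm T}U_i$ meets at most $C_T$ of the sets $U_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a maximal family of points for which the sets $V_i=\varphi_{[0,1]}B(z_i,r)$ are disjoint. Each has volume at least $r^k/C$, which bounds $m$. By maximality, every point of $Y$ lies within $C_1r$ of an arc $I_i=\varphi_{[-1,1]}z_i$, for a constant $C_1$. Put
\[
\psi_i=\Big(1-\frac{\dist(\cdot,I_i)}{2C_1r}\Big)_+\,,\qquad\chi_i=\psi_i\Big/\sum_j\psi_j\,.
\]
For all $j$ counted in (iii), the disjoint sets $V_j$ lie within $Cr$, respectively $C_Tr$, of one orbit arc of bounded length. A comparison of volumes gives (iii). Hence $1/2\leq\sum_j\psi_j\leq C$, and (ii) follows.
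\end{proof}

\subsection{Construction of the chain from the partition}
The next result closes up any family of chains that is nowhere too crowded. Theorem~\ref{tm:order} only needs the empty family.

\begin{prop}\label{prop:glue}
For every $\eta\in(0,1)$, there are $K\geq1$ and $\rho_0>0$ with the following property. Let $\rho\leq\rho_0$ and $D\geq\rho^{-k}$. Let $\cC$ be a finite family of $\rho$-chains, each of length at least $K$, that together spend time at most $D\mu(B)$ in every ball $B$ of radius $\rho$. Then there is a closed $K\rho$-chain that
\begin{itemize}
\item[(i)] comes within $K\rho$ of every point of $Y$,
\item[(ii)] has length at most $(1+\eta)D\mu(Y)$,
\item[(iii)] contains every member of $\cC$, except for time at most $K$ at either end.
\end{itemize}
\end{prop}
\begin{proof}
It suffices to obtain $1+C\eta$ in (ii). Put $T=10/\eta$ and apply Lemma~\ref{lem:partition} with $r=\lambda\rho$. The constants $\lambda$, $K$, and $1/\rho_0$ will be large in terms of $\eta$, chosen in this order.

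\emph{Step 1: a weighted graph.}
Let $\nu$ be the measure that records the time spent by the members of $\cC$, with the last $T$ time units of each omitted. Let $\tilde\nu$ arise from $\nu$ by spreading the mass at each point uniformly over the ball of radius $\rho$ around it. Small balls of equal radius have almost equal volume, so $\tilde\nu\leq(1+\eta)D\mu$. Therefore
\[
\sigma:=(1+2\eta)D\mu-\tilde\nu\geq\eta D\mu\,.
\]
On the vertices $1,\ldots,m$ we put \emph{free edges} $i\to j$ with the weights
\[
\frac1T\int\chi_i(x)\chi_j(\varphi_Tx)\,d\sigma(x)\,.
\]
Their total weight is $\sigma(Y)/T$, and those that end in $j$ have weight at least $\eta Dr^k/(CT)$. For each $c\in\cC$ of length $\ell$ we add two vertices and an edge $c^-\to c^+$ of weight $1$. We also add edges $i\to c^-$ and $c^+\to j$ with the weights
\[
\frac1T\int_0^T\chi_i(c(t))\,dt\qquad\text{and}\qquad\frac1T\int_{\ell-T}^{\ell}\chi_j(c(t))\,dt\,.
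\]
At $c^\pm$, the incoming and the outgoing weights agree.

\emph{Step 2: balancing.}
Since $\mu$ is invariant, the incoming minus the outgoing weight at $j$ equals
\[
\frac1T\sum_{c\in\cC}\int_0^{\ell(c)-T}\operatorname*{avg}_{x\in B(c(t),\rho)}\Big(\big[\chi_j(c(t+T))-\chi_j(\varphi_Tx)\big]+\big[\chi_j(x)-\chi_j(c(t))\big]\Big)\,dt\,.
\]
Each bracket has the form $\chi_j(p)-\chi_j(p')$ with $\dist(p,p')\leq C_T\rho\leq r$, and one of $p,p'$ lies on $c$. We write it as
\[
\sum_i\big(\chi_j(p)\chi_i(p')-\chi_i(p)\chi_j(p')\big)\,.
\]
The summand is antisymmetric in $i,j$ and at most $C_T/\lambda$ in absolute value. It vanishes unless $i,j$ are neighbors and $p,p'$ lie within $r$ of $U_j$. The family $\cC$ spends time at most $CDr^k$ there. Thus the excess at $j$ is $\sum_ie_{ji}$, where $e_{ji}=-e_{ij}$ vanishes for non-neighbors and
\[
|e_{ji}|\leq C_TDr^k/\lambda\,.
\]
Whenever $e_{ji}>0$, we take the weight $e_{ji}$ from free edges that end in $j$ and redirect it to $i$. For large $\lambda$ this uses at most half of the weight available. Now all vertices are balanced, and each of $1,\ldots,m$ meets at most $C_T$ free edges of positive weight.

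\emph{Step 3: the Euler cycle.}
Balanced weights can be rounded up or down to integers so that they stay balanced; this is the integrality of circulations \cite[Ch.~11]{Schrijver}. We read the integers as multiplicities. Each $c\in\cC$ then has exactly one entrance and one exit, and we regard it as a single edge between two of the vertices $1,\ldots,m$. Since $Dr^k\geq\lambda^k$, for large $\lambda$ the number of free edges is at most
\begin{equation}\label{eq:free}
\sigma(Y)/T+C_Tm\leq\big(\sigma(Y)+\eta D\mu(Y)\big)/T\,,
\end{equation}
and more free edges end in each $j$ than $j$ has neighbors.

Suppose that two neighbors $i,j$ lie in different components. We take one free edge ending in $i$ and one ending in $j$, neither used before for this purpose, and exchange their heads. The graph stays balanced. The two components merge, because every edge of a balanced graph lies on a cycle. Since $Y$ is connected, repeating this makes the graph connected. It then has an Euler cycle.

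\emph{Step 4: the chain.}
A free edge $i\to j$ comes from a point $x\in U_i$ with $\varphi_Tx\in U_{j'}$, where $j'$ is at most two neighbor steps from $j$. After changing the length of $\varphi_{[0,T]}x$ by at most $6$, we have an orbit segment that starts within $Cr$ of $z_i$ and ends within $Cr$ of $z_j$. If the edge $i\to j$ represents $c\in\cC$, then $c$ meets $U_i$ during its first $T$ time units and $U_j$ during its last $T$ time units. We cut $c$ there, and shorten or prolong it by at most $1$ at either end, to the same effect.

Following the Euler cycle, we obtain a closed $Cr$-chain with property (iii). It passes within $Cr$ of every $z_i$, hence of every point of $\varphi_{[-1,1]}z_i$, and this gives (i). By \eqref{eq:free} and $T+6\leq(1+\eta)T$, its length is at most
\[
(1+\eta)\big(\sigma(Y)+\eta D\mu(Y)\big)+\nu(Y)+(T+2)\#\cC\,.
\]
We have $\sigma(Y)+\nu(Y)=(1+2\eta)D\mu(Y)$ and $\#\cC\leq2D\mu(Y)/K$, so (ii) holds for large $K$.
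\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:order}]
The lower bound is \eqref{eq:trivial}. Apply Proposition~\ref{prop:glue} with $\eta=1/2$, $\cC=\emptyset$, and $D=\rho^{-k}$, and then Theorem~\ref{tm:shadow}. For every small $\rho$, this gives a $C\rho$-dense closed geodesic of length at most $C\rho^{-k}$.
\end{proof}

\section{Coverings of the Plane by Ellipses}\label{sec:plane}
Let $A_t(u,s)=(e^tu,e^{-t}s)$. The covering radius of a planar set is the supremum of the distances from points of $\R^2$ to it. We consider sets $\Lambda$ for which $A_t\Lambda$ has covering radius at most $1$ for all $t$. Equivalently, $\Lambda$ meets every closed axis-parallel ellipse of area $\pi$.

\begin{exmp}[The golden lattice]\label{ex:golden}
The symmetric matrix $F=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ has the eigenvalues $\Phi=\frac{1+\sqrt5}2$ and $-1/\Phi$. Let $\Lambda_*$ be the lattice $\sqrt2\,\Z^2$, written in an orthonormal eigenbasis of $F$. It has density $1/2$. The map $A_{\log\Phi}$ is $F$ followed by the reflection in an axis. Hence the covering radius of $A_t\Lambda_*$ has period $\log\Phi$, and
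\[
A_P\Lambda_*=\Lambda_*\,,\qquad P=2\log\Phi\,.
\]
The triangle with the vertices $0$, $\sqrt2e_1$, $\sqrt2e_2$ and its image under $F$ are both right isosceles with circumradius $1$. The circumradius is the product of the side lengths divided by four times the area, so it is log-convex along $A_t$. It is therefore at most $1$ for $0\leq t\leq\log\Phi$. The lattice translates of the triangle and of its negative tile the plane, and every point of a triangle lies within the circumradius of a vertex. Thus $A_t\Lambda_*$ has covering radius at most $1$ for all $t$.
\end{exmp}

We show that this example is optimal, in a form that involves only a bounded range of $t$.

\begin{prop}\label{prop:plane}
For every $\eta\in(0,1/4)$, there is $T>0$ with the following property. Let $R\geq20e^T$, and let $\Lambda$ be an $R\Z^2$-periodic set with $N$ points per period. If $A_t\Lambda$ has covering radius at most $1$ for $|t|\leq T$, then
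\[
R^2\leq(2+C\eta)N
\]
with an absolute constant $C$.
\end{prop}

\subsection{A monotone quantity}
Let $\Lambda$ be periodic as above, and let $A_t\Lambda$ have covering radius at most $r\leq5/4$ for $|t|\leq T$. We view the Delaunay triangulation of $A_t\Lambda$ as a triangulation $\mathcal D_t$ of the torus $\R^2/R\Z^2$ with vertices in $\Lambda$. It has $2N$ triangles. At time $t$ their circumcircles have no points of the set inside, and thus have radius at most $r$.

The points on such a circle are distinct modulo the periods. Four of them are concyclic at time $t$ if and only if $ae^{2t}+be^{-2t}=0$, where $a,b$ are non-zero polynomials in their coordinates. For generic $\Lambda$ this happens at most once, and five are never concyclic. Then $\mathcal D_t$ changes only by finitely many \emph{flips}, in which one diagonal of an inscribed quadrilateral is replaced by the other.

We call an edge $e$ \emph{steep} if its vector $(u,s)$ at time $0$ satisfies $|s|>|u|$. Put $h(e)=1$ in this case and $h(e)=0$ otherwise. Let $|\Delta|$ be the area of a triangle and $h(\Delta)$ the number of its steep sides. Neither depends on $t$.

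\begin{lemma}\label{lem:monotone}
For generic $\Lambda$, the function
\[
W(t)=\sum_{\Delta\in\mathcal D_t}\big(|\Delta|-r^2\big)\,h(\Delta)
\]
is non-increasing on $[-T,T]$.
\end{lemma}
\begin{proof}
Consider a flip, and write the vertices at that moment as complex numbers $z_j=z_0+r_0e^{i\theta_j}$ with $\theta_1<\dots<\theta_4<\theta_1+2\pi$ and $r_0\leq r$. Let the diagonal $13$ be replaced by $24$. For $j<l$, the vector $e_{jl}=z_l-z_j$ has the argument $\alpha_{jl}=(\theta_j+\theta_l+\pi)/2$. Hence the three products
\begin{equation}\label{eq:ptolemy}
e_{13}e_{24}\,,\qquad e_{12}e_{34}\,,\qquad e_{23}e_{14}
\end{equation}
have the same argument $\omega$.

We first determine the sign of $\sin\omega$. The angles at $z_2$ and $z_4$ add up to $\pi+\alpha_{12}+\alpha_{34}-\alpha_{23}-\alpha_{14}$. The diagonal $13$ is a Delaunay edge while this sum is below $\pi$, so the sum has a non-negative derivative at the flip. Along $A_t$, the argument of a vector satisfies $\dot\alpha=-\sin2\alpha$. The derivative is therefore
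\[
\sin2\alpha_{23}+\sin2\alpha_{14}-\sin2\alpha_{12}-\sin2\alpha_{34}
=4\sin\omega\,\sin\frac{\theta_3-\theta_1}2\,\sin\frac{\theta_4-\theta_2}2\,,
\]
and we conclude that $\sin\omega\geq0$.

For $a=a_1+ia_2$ and $b=b_1+ib_2$, put $a\times b=a_1b_2-a_2b_1$. Then
\[
(a_1b_2)^2-(a_2b_1)^2=(a\times b)\operatorname{Im}(ab)\,.
\]
At any fixed time, $h$ is a non-decreasing function of the absolute value of the slope. Consequently, $\operatorname{Im}(ab)\geq0$ implies
\[
G(a,b):=(a\times b)\big(h(b)-h(a)\big)\geq0\,.
\]
This applies to all three pairs in \eqref{eq:ptolemy}. The area $|Q|$ of the quadrilateral is $\frac12e_{13}\times e_{24}$, so that $h(e_{24})\geq h(e_{13})$ and $|Q|\leq2r^2$.

Each side of the quadrilateral belongs to one old and one new triangle. The new area minus the old one is $\frac12e_{12}\times e_{34}$ for the side $12$, and the negative of this for $34$. It is $\frac12e_{23}\times e_{14}$ for the side $23$, and the negative of this for $14$. Thus $W$ changes by
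\[
\big(|Q|-2r^2\big)\big(h(e_{24})-h(e_{13})\big)-\tfrac12G(e_{12},e_{34})-\tfrac12G(e_{23},e_{14})\leq0\,.\qedhere
\]
\end{proof}

\subsection{The lower bound for the density}
Apart from very short edges, no edge is steep at time $-T$ and all edges are steep at time $T$. A pigeonhole argument controls the short ones.

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Put $J=\lceil1/\eta\rceil$, $\delta_1=1$, $T_j=\log(8/\delta_j)$, $\delta_{j+1}=\eta e^{-T_j}/2$, and $T=T_J$. On the torus, choose $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ such that $\Lambda_j$ is a maximal $\delta_j$-separated subset of $\Lambda$. For some $j\leq J$, the set $\Lambda_{j+1}\setminus\Lambda_j$ has at most $\eta N$ points. We replace $\Lambda$ by a very small generic perturbation of $\Lambda_{j+1}$, with $N'\leq N$ points. For $|t|\leq T_j$, the covering radius is at most $r=1+\eta$.

Call an edge short if its length at time $0$ is at most $\delta_j/2$. A short edge has an endpoint outside $\Lambda_j$, and such a point is within $\delta_j/2$ of a bounded number of points of $\Lambda_j$. So the short edges of $\mathcal D_t$ form a simple graph on the torus with at most $C\eta N$ vertices. By Euler's formula, there are at most $C\eta N$ of them.

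Edges of $\mathcal D_t$ have length at most $2r$ at time $t$. A steep edge of $\mathcal D_{-T_j}$ therefore satisfies $|u|<|s|\leq2re^{-T_j}$ and is short. Likewise, every edge of $\mathcal D_{T_j}$ that is not steep is short. The triangles have bounded area, and Lemma~\ref{lem:monotone} yields
\[
3\big(R^2-2r^2N'\big)-C\eta N\leq W(T_j)\leq W(-T_j)\leq C\eta N\,.\qedhere
\]
\end{proof}

\section{The Sharp Constant on Hyperbolic Surfaces}\label{sec:sharp}
Now $Y=T^1X=\Gamma\backslash\mathrm{PSL}_2(\R)$, and $\mu(Y)=2\pi\area(X)$. The generator of the flow and the unit generators $E^u,E^s$ of the two horocycle flows form a left-invariant orthonormal frame. For $w=(u,s)$ we write $y\oplus w=y\exp(uE^u+sE^s)$. Then
\begin{equation}\label{eq:linear}
\varphi_t(y\oplus w)=\varphi_t(y)\oplus A_tw\,.
\end{equation}
In the \emph{chart at $y$}, the piece of orbit through $y\oplus\eps w$ has the label $w$. For bounded $w$, its distance from $y$ is $\eps(|w|+o(1))$. Here and below, $o(1)$ refers to $\eps\to0$ with all other parameters fixed. The errors in the Baker-Campbell-Hausdorff formula are quadratic. Hence the charts at two points at distance $O(\eps^{0.7})$ differ by a translation, up to $o(1)$, on the orbits that pass within $O(\eps^{0.7})$ of them.

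\subsection{Lower bound for the length}
Fix $\eta$, take $T$ from Proposition~\ref{prop:plane}, and let $R\geq20e^T$. Let $\gamma$ be $\eps$-dense with length $\ell$, and put
\[
\Lambda_y=\{w\in[0,R]^2:y\oplus\eps w\in\gamma\}\,.
\]
The map $(t,w)\mapsto\gamma(t)\oplus(-\eps w)$ has Jacobian $(1+o(1))\eps^2$. By the area formula, there is $y$ with
\[
\#\Lambda_y\leq(1+o(1))\,\eps^2R^2\ell/\mu(Y)\,.
\]
Let $w$ lie in the square at distance at least $2e^T$ from its boundary, and let $|t|\leq T$. Since $\gamma$ passes within $\eps$ of $\varphi_t(y\oplus\eps w)$, formula \eqref{eq:linear} gives $w'\in\Lambda_y$ with $|A_t(w-w')|\leq1+o(1)$. We add a grid of mesh $e^{-T}$ in the margin of the square, which has at most $Ce^{3T}R$ points, and extend periodically. After rescaling by $1+o(1)$, Proposition~\ref{prop:plane} shows that
\[
R^2\leq(2+C\eta+o(1))\big(\eps^2R^2\ell/\mu(Y)+Ce^{3T}R\big)\,.
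\]
Letting $\eps\to0$, $R\to\infty$, and $\eta\to0$ in this order, we obtain
\begin{equation}\label{eq:lower}
\liminf_{\eps\to0}\eps^2L_X(\eps)\geq\mu(Y)/2\,.
\end{equation}

\subsection{Upper bound for the length}
\subsubsection*{Strategy:}
We fill almost all of $Y$ with orbit segments arranged in golden lattices. Where two such lattices meet, they differ locally by a translation. If all segments of a patch jump by the same vector, then shadowing moves them rigidly and the covering survives. The seams between the patches need additional segments, and Proposition~\ref{prop:glue} joins everything.

Fix a small $\eta>0$. Choose a multiple $\tau$ of $P$ with $e^{-\tau}\leq\eta$, and take $K$ from Proposition~\ref{prop:glue}. Let $R$ be an integer that is large in terms of $\eta$, and put
\[
b=K+\log(KR/\eta)\,,\qquad H=0.1\log(1/\eps)\,.
\]
Constants $C$, and those implied in $O(\eta)$, depend only on $X$.

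\subsubsection*{Sheets}
Choose a non-periodic point $y_0$ and a square $\Sigma=y_0\oplus[-a,a]^2$ so small that all return times to $\Sigma$ exceed $\tau R^6$. Divide $\Sigma$ into equal square cells of side comparable to $\eps^{0.8}$. A cell $Q$ is \emph{regular} if the first return times of its points are at most $H$ and differ by at most $\eps^{0.6}$. The orbits from $Q$ up to their first return form the \emph{tower} over $Q$. Its cross-sections have diameter $O(\eps^{0.7})$.

Let $t_Q$ be the return time of the center $y_Q$, and put $J_Q=\lfloor t_Q/\tau\rfloor\geq R^6$ and $\tau_Q=t_Q/J_Q$. Then
\begin{equation}\label{eq:phase}
\tau\leq\tau_Q\leq\tau+\tau R^{-6}\,.
\end{equation}
The \emph{sheets} of the tower are $Q$ and the cross-sections cut out by the discs $\varphi_{j\tau_Q}(y_Q)\oplus w$, for $0<j<J_Q$. On each sheet we use the chart at its base point $\varphi_{j\tau_Q}(y_Q)$.

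We call $y\in Y$ \emph{good} if, during the time $[-H,H]$, its orbit
\begin{itemize}
\item[(G1)] crosses $y_0\oplus[-a/2,a/2]^2$ in every interval of length $H/2$,
\item[(G2)] keeps the distance $\eps^{0.6}$ from the boundary of $\Sigma$,
\item[(G3)] keeps the distance $\eps^{0.85}$ from the boundaries of the cells.
\end{itemize}
The points whose orbit avoids a fixed non-empty open set for time $t$ have measure $O(e^{-ct})$, for some $c>0$. This is a special case of the large deviation bound for Anosov flows \cite{Kifer}. Conditions (G2) and (G3) fail on a set of measure $O(H\eps^{0.05})$. So the points that are not good have measure $O(\eps^\kappa)$ for some $\kappa>0$.

A point is \emph{tame} if it lies within $\eps^{0.99}$ of $\varphi_ty$, for a good $y$ and some $|t|\leq H/8$. By (G1) and (G2), the orbit of a good point runs through towers over regular cells for $|t|\leq H/4$. By (G3) and $e^H=\eps^{-0.1}$, it keeps a distance of order $\eps^{0.95}$ from their sides. Thus, within bounded time and distance $O(\eps)$ of a tame point, all orbits cross the same sheets, far from their edges, at intervals $\tau_Q+o(1)$. The construction takes place in this range.

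\subsubsection*{The family of chains}
A \emph{strand} is an orbit segment that starts at a tame point of a sheet with label in $\Lambda_*$ and ends on the next sheet. We divide each sheet into \emph{patches} by the grid of diagonal lines $u\pm s\in R\Z$.

The strands that arrive at a patch $\Pi$ have their labels in a translate of $A_{\tau_Q}\Lambda_*$, up to $o(1)$. Since $A_\tau\Lambda_*=\Lambda_*$, it follows from \eqref{eq:phase} that these labels lie within $\eta$ of $\Lambda_*+v_\Pi$, for a vector $v_\Pi$ with $|v_\Pi|\leq1$. If a strand arrives with label $w$ at distance at least $2$ from the grid, we link it to the strand that starts within $\eta$ of $w-v_\Pi$, provided this starting point is tame. The links organize the strands into chains.

Some of these chains may be closed. A closed one climbs an entire tower and thus contains at least $R^6$ strands. Divide the sheets into squares of side $R^3$, each of which contains at most $R^6$ starting points. By Hall's marriage theorem, we can choose one starting point on every closed chain, no two in the same square. We remove the link at each of these \emph{cut points}.

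The \emph{seam} of a sheet consists of the labels within $10e^\tau$ of the grid or of a cut point. Every end of a chain lies in a seam, unless it is caused by a point that is not tame. The family $\cC$ has two kinds of members.
\begin{itemize}
\item[(a)] We prolong each chain by an orbit segment of length $b$ at every end that lies in a seam, and keep it if its length is at least $K$.
\item[(b)] For every tame point of a sheet whose label lies in $e^{-\tau-2}\Z^2$ and within $1$ of the seam, we take its orbit for $|t|\leq b+\tau+1$.
\end{itemize}

\begin{lemma}\label{lem:crowd}
If $R$ is large and $\eps$ is small, then $\cC$ spends time at most $(\frac12+\eta)\eps^{-2}\mu(B)$ in every ball $B$ of radius $R\eps$.
\end{lemma}
\begin{proof}
In this proof, implied constants may depend on $\eta$ but not on $R$. Note that $\eps^{-2}\mu(B)$ is of order $R^3\eps$. The ball is cut by at most one sheet. On either side, the strands are part of a translate of some $A_t\Lambda_*$, up to $o(1)$. They contribute at most $(\frac12+O(1/R))\eps^{-2}\mu(B)$.

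The prolongations in (a) and the segments in (b) start from points near the seams, of which there are $O(1)$ in every unit square. They run for a time at most $b+\tau+1=\log R+O(1)$. During this time the orbits through $B$ cross $O(\log R)$ sheets. By \eqref{eq:linear}, they do so within axis-parallel rectangles of area $O(R^2)$ whose short side is at least $1$ and whose long side lies between $R$ and $O(R^2)$. The grid is diagonal, so only a fraction $O(1/R)$ of such a rectangle is near the grid. The rectangle is also near only $O(1)$ cut points. Hence there are $O(R\log R)$ passages through $B$, each of length $O(R\eps)$. Their contribution relative to $R^3\eps$ is $O(\log R/R)$.
\end{proof}

We apply Proposition~\ref{prop:glue} with $\rho=R\eps$ and $D=(\frac12+\eta)\eps^{-2}$, and obtain a closed chain $c$. Theorem~\ref{tm:shadow} provides a closed geodesic $\gamma$ with
\begin{equation}\label{eq:length}
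\ell(\gamma)\leq(1+C\eta)\,\frac{\mu(Y)}{2\eps^2}\,.
\end{equation}

\subsubsection*{The geodesic $\gamma$ is dense}
\begin{lemma}\label{lem:dense}
Every good point lies within $(1+C\eta)\eps$ of $\gamma$.
\end{lemma}
\begin{proof}
Let $d(t)$ be the label, in the chart at $c(t)$, of the piece of $\gamma$ that shadows $c$. Then $|d|\leq CKR$. Between jumps of $c$ we have $d(t+t')=A_{t'}d(t)$, and at a link in a patch $\Pi$ the vector $d$ changes by $v_\Pi+O(\eta)$. We solve these relations backward in time for the first coordinate of $d$ and forward in time for the second. Suppose that $t$ is at least $b$ away from the ends of a member of $\cC$. By Proposition~\ref{prop:glue}(iii), the rest of $c$ then contributes at most $CKRe^{K-b}=C\eta$.

It follows that $d=O(\eta)$ on the part $|t|\leq\tau+1$ of a segment of type (b). Next, consider a strand that is linked at time $t_0$ in a patch $\Pi$ and at time $t_1$ in a patch $\Pi'$, and that is at least $b$ away from the ends of its chain. All further links contribute $O(e^{-\tau})=O(\eta)$, and we get
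\begin{equation}\label{eq:shift}
d(t)=\big(-e^{t-t_1}(v_{\Pi'})_1\,,\ e^{t_0-t}(v_\Pi)_2\big)+O(\eta)\,,\qquad t_0\leq t\leq t_1\,.
\end{equation}

Now let $p$ be good, and consider the last sheet before $p$ and the first one after it. If the orbit of $p$ crosses one of them in a seam, then a segment of type (b) passes within $\eps/2$ of $p$, and we are done.

Otherwise, consider the strands between these sheets with labels of norm at most $4$ in the chart at $p$. They cross the two sheets within $5e^\tau$ of the orbit of $p$. So they are all linked in the same two patches $\Pi$ and $\Pi'$. For bounded time their chains stay within $O(\eps)$ of the orbit of $p$ and are tame. Any end that occurs in this time lies in a seam and has been prolonged by $b$. Thus \eqref{eq:shift} applies, and all these strands are displaced by the same vector of norm at most $2$, up to $O(\eta)$. Their labels are, up to $o(1)$, the points of norm at most $4$ in a translate of some $A_t\Lambda_*$. By Example~\ref{ex:golden}, one of the displaced labels has norm at most $1+O(\eta)$.
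\end{proof}

It remains to reach the points that are not good. There are so few of them that we can afford the logarithm, and we proceed as in \cite{BPS}.

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
Choose a maximal family of points $y_i$ that are not good and for which the sets $\varphi_{[0,1]}B(y_i,\eps/C)$ are disjoint. For a suitable $C$, every point that is not good lies within $\eps/2$ of an arc $\varphi_{[-1,1]}y_i$. A displacement $\eps$ grows to $O(\eps^{0.9})$ in time $H$. Hence each point of the disjoint sets violates one of (G1)--(G3), with the square halved, the distances doubled, and the time intervals changed by a bounded amount. The sets therefore have total measure $O(\eps^\kappa)$ for some $\kappa>0$, and their number is $O(\eps^{\kappa-2})$.

Prolong these arcs, and one period of $\gamma$, by $2\log(1/\eps)$ at both ends. By Theorem~\ref{tm:order} we may fix an $\eta$-dense closed geodesic. Pieces of it, of bounded length, join the prolonged arcs to a closed $C\eta$-chain. We apply Theorem~\ref{tm:shadow} once more. By \eqref{eq:linear}, the resulting closed geodesic passes within $O(\eps^2)$ of every point of $\gamma$ and of the arcs $\varphi_{[-1,1]}y_i$. It is $(1+C\eta)\eps$-dense by Lemma~\ref{lem:dense}, and \eqref{eq:length} gives
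\[
L_X\big((1+C\eta)\eps\big)\leq(1+C\eta)\,\frac{\mu(Y)}{2\eps^2}+O\big(\eps^{\kappa-2}\log(1/\eps)\big)\,.
\]
Letting $\eps\to0$ and then $\eta\to0$, and combining the result with \eqref{eq:lower}, we arrive at
\[
\lim_{\eps\to0}\eps^2L_X(\eps)=\mu(Y)/2=\pi\area(X)\,.
\]
Finally, $\area(X)=4\pi(g-1)$ by the Gauss-Bonnet theorem.
\end{proof}

\end{document}
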